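\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,booktabs,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\hor}{\mathfrak v}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathscr F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\vol}{\operatorname{vol}}

\title[Lattices that are not bi-Lipschitz equivalent]
{Nilpotent lattices that are not bi-Lipschitz equivalent:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Burago recently exhibited an eight-dimensional nilpotent Lie group in
which no lattice is bi-Lipschitz equivalent to a proper finite-index
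subgroup. We give a short self-contained proof that needs neither a
computer nor Pansu's differentiation theorem. The obstruction consists
of three cohomology classes of degree two whose sum is zero. A
bi-Lipschitz equivalence would multiply one of them by $\pm t^4$ and
the other two by $\pm t^5$, with $t>1$. The proof also excludes
injective Lipschitz maps.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be the Lie algebra with basis $e_0,\dots,e_7$ and nonzero
brackets
\begin{align*}
&[e_0,e_1]=e_2,\quad [e_0,e_2]=e_3,\quad [e_0,e_3]=e_5,\quad
 [e_0,e_4]=e_6,\quad [e_0,e_5]=e_7,\quad [e_0,e_6]=-\tfrac{29}{33}e_7,\\
&[e_1,e_2]=e_4,\quad [e_1,e_3]=e_6,\quad
 [e_1,e_4]=-\tfrac19e_5+\tfrac23e_6+\tfrac{35}{33}e_7,\quad
 [e_1,e_5]=-\tfrac{23}{11}e_7,\\
&[e_1,e_6]=-\tfrac{103}{33}e_7,\quad [e_2,e_3]=\tfrac{40}{33}e_7,\quad
 [e_2,e_4]=\tfrac{80}{33}e_7,
\end{align*}
and let $G$ be the corresponding simply connected nilpotent Lie group.
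Lattices in $G$ are cocompact, and we give them word metrics.

\begin{theorem}
Let $\Gamma,\Gamma'$ be lattices in $G$. If there is an injective
Lipschitz map $\Gamma\to\Gamma'$, then $\covol\Gamma'\le\covol\Gamma$.
In particular, no lattice in $G$ is bi-Lipschitz equivalent to any of
its proper finite-index subgroups.
\end{theorem}

\subsection*{Previous work}
Dymarz \cite{Dy} found finitely generated groups, namely lamplighter
groups, that are quasi-isometric but not bi-Lipschitz equivalent. The
group $G$ comes from a construction proposed by Burago and Ivanov. The
last sentence of the theorem is the main result of Burago \cite{Bu},
and it answers the same question for cocompact lattices in one Lie
group. To our knowledge the proof in \cite{Bu}, which is computer
assisted, is the only previous one.

\subsection*{What is new}
We keep the strategy of \cite{Bu}, which is to compare an induced map
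of cohomology rings with a Carnot dilation. The new observation is that
the obstruction already lies in the product $H^2\times H^2\to H^4$, and
that in a suitable basis it can be checked by hand. We therefore need
to control the induced map only in degree two, where integration along
loops suffices. The steps of \cite{Bu} are replaced as follows.

\begin{center}\small
\begin{tabular}{p{0.53\textwidth}p{0.39\textwidth}}
\toprule
In \cite{Bu} & Here\\
\midrule
Gr\"obner bases for the graded automorphisms
 & A change of basis (Lemma~\ref{lem:aut})\\[3pt]
The full cohomology ring, a spectral sequence, a linear system in $80$
unknowns, real algebraic groups
 & Products of five explicit $2$-forms (Proposition~\ref{prop:obs})\\[3pt]
Pansu's theorems, the extreme-point theory of \cite{MST}, the induction
of \cite{GK}, the pointwise ergodic theorem
 & Any ergodic measure, the spectral theorem, Arzel\`a--Ascoli
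 (Lemmas~\ref{lem:van} and \ref{lem:blow})\\[3pt]
Growth of group cocycles, Whitney forms, Nomizu's theorem, Poincar\'e
duality
 & Integration along one loop (Lemma~\ref{lem:lead})\\
\bottomrule
\end{tabular}
\end{center}

\noindent
No inverse map is used, which gives the extension to injective
Lipschitz maps. Apart from textbook facts, we quote only Guivarc'h's
classical distance estimate, stated as \eqref{eq:guiv} below.

Several auxiliary statements are known in some form, although we prove
them all. The averaging in Section~\ref{sec:av} is the version, due to
Antonelli and Young \cite{AY}, of a construction of Shalom \cite{Sh}
and Sauer \cite{Sa}. Lemma~\ref{lem:van} is a form of Blanc's vanishing
theorem \cite{Bl}, and Corollary~\ref{cor:av}(a) is in \cite{AY}.
Lemma~\ref{lem:blow} is an easy Lipschitz analogue of results of Austin
\cite{Au} and Cantrell \cite{Ca}. The use of a central extension in
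Lemma~\ref{lem:loop} is familiar from lower bounds for Dehn functions.

\section{The obstruction}\label{sec:alg}

\subsection*{A better basis}
Put $X=2e_0-e_1$ and $Y=3e_1-e_0$, and define
\begin{equation}\label{eq:basis}
 Z=[X,Y],\quad U=[X,Z],\quad V=[Y,Z],\quad P=[X,U],\quad Q=[X,V].
\end{equation}
With $e=e_7/33$, substitution gives
\begin{gather*}
 Z=5e_2,\qquad U=10e_3-5e_4,\qquad V=15e_4-5e_3,\\
 P=\tfrac{25}9(7e_5-6e_6)+175e,\qquad Q=\tfrac{25}3(3e_6-e_5)-525e,\\
 [X,e_5]=135e,\quad [X,e_6]=45e,\quad [Y,e_5]=-240e,\quad [Y,e_6]=-280e.
\end{gather*}
Hence $[Y,U]=Q$, $[X,Q]=[Y,P]=[Z,U]=0$, and
\[
 [X,P]=1875e,\qquad [Z,V]=[Q,Y]=5000e,\qquad [Y,V]=1575e.
\]
Replacing $X,Y$ by $aX,bY$ in \eqref{eq:basis} multiplies these three
vectors by $a^4b$, $a^2b^3$ and $ab^3$. For $a=63/200$ and
$b=a\sqrt{3/8}$ they become equal. Make this replacement and call the
common value $W$. Then $X,Y,Z,U,V,P,Q,W$ is a basis adapted to the
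lower central series, with \emph{weights} $1,1,2,3,3,4,4,5$. The
nonzero brackets are \eqref{eq:basis} and
\begin{equation}\label{eq:br}
 [Y,U]=Q,\qquad [X,P]=[Z,V]=[Q,Y]=W,\qquad [Y,V]=W.
\end{equation}
Only the last bracket fails to add weights. For $1\le R\le\infty$, let
$\g_R$ be the Lie algebra obtained by changing it to $[Y,V]=W/R$. Thus
$\g_1=\g$, and $\g_\infty$ is graded by weight. Each $\g_R$ is
generated by $\hor=\operatorname{span}(X,Y)$.

\begin{lemma}\label{lem:aut}
A graded automorphism $A$ of $\g_\infty$ is diagonal in this basis. It
satisfies $AX=tX$ and $AY=sY$ with $s=\pm t$, and $|\det A|=|t|^{23}$.
\end{lemma}

\begin{proof}
For $T=aX+bY$ we have $[T,[T,Z]]=a^2P+2abQ$, which vanishes exactly
when $a=0$. Since $A$ preserves $\R Z$, it therefore preserves $\R Y$.
Write $AY=sY$ and $AX=tX+rY$, with $st\ne0$. Then $AP=ts(t^2P+2trQ)$,
and $[AY,AP]=A[Y,P]=0$ forces $r=0$. So $A$ is diagonal. Finally
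$[X,P]=[Q,Y]$ gives $t^4s=t^2s^3$, and the weights sum to $23$.
\end{proof}

\subsection*{Five closed forms}
Let $x,y,z,u,v,p,q,w$ be the negatives of the dual basis vectors, with
the same weights. We regard $\Lambda\g^*$ as the algebra of
left-invariant forms on $G$, and omit wedge signs. Then $dx=dy=0$ and
\[
 dz=xy,\quad du=xz,\quad dv=yz,\quad dp=xu,\quad dq=xv+yu,\quad
 dw=yv+xp+zv-yq.
\]
Weights add in products. The \emph{top weight} of a form is the largest
weight of a monomial in it (and is $0$ for the zero form). The
differential never raises top weight, and its weight-preserving part is
the differential of $\g_\infty$. The five forms
\begin{equation}\label{eq:five}
 \alpha=yv,\qquad \beta_1=xp,\qquad \beta_2=zv-yq,\qquad
 \gamma_1=xq+yp,\qquad \gamma_2=xq+zu
\end{equation}
are closed. The first has weight $4$ and the others have weight $5$.
We have $\alpha+\beta_1+\beta_2=dw$ and
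\[
 \alpha^2=\alpha\beta_2=\beta_1\gamma_1=0,\qquad
 \alpha\beta_1=d(w\alpha),\qquad \beta_2\gamma_2=xzvq-yzuq=d(uvq).
\]
This proves the equalities among the following relations in $H^*(\g)$:
\begin{equation}\label{eq:rel}
 \alpha+\beta_1+\beta_2=0,\qquad
 \alpha^2=\alpha\beta_i=\beta_i\gamma_i=0,\qquad
 \alpha\gamma_i\ne0\qquad(i=1,2).
\end{equation}
To see that $\alpha\gamma_i$ is not exact, put
$\theta=zup-xpq+xuq+2yvq$. This form is closed, because
$d(zup)=d(xpq)=xyup$ and $d(xuq)=d(yvq)=0$. Moreover
\begin{gather*}
 (dw)\theta=(yzupq+yzuvp)-(xzvpq+xyvpq)-(xzuvq+xyuvq)+2xyvpq,\\
 d(zvpq)=xyvpq-xzuvq+yzuvp,\quad d(uvpq)=xzvpq-yzupq,\quad
 d(zuvq)=xyuvq.
\end{gather*}
So $\eta=w\theta-zvpq+uvpq+zuvq$ is closed. From $\alpha\gamma_1=xyvq$
and $\alpha\gamma_2=xyvq+yzuv$ we get
$\alpha\gamma_i\eta=i\cdot xyzuvpqw$. This form has weight $23$, more
than any $7$-form. It is therefore not exact, and neither is
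$\alpha\gamma_i$.

By Lemma~\ref{lem:aut}, a graded automorphism of $\g_\infty$ acts on
the five forms by
\begin{equation}\label{eq:eigen}
 A^*\alpha=ts^3\alpha,\qquad A^*\beta_i=t^2s^3\beta_i,\qquad
 A^*\gamma_i=t^3s^2\gamma_i.
\end{equation}

\begin{proposition}\label{prop:obs}
Let $A$ be a graded automorphism of $\g_\infty$ and $\Phi$ a
degree-preserving algebra endomorphism of $H^*(\g)$. Suppose that for
each form $\omega$ in \eqref{eq:five}, the class
$\Phi[\omega]-[A^*\omega]$ has a representative whose top weight is
less than the weight of $\omega$. Then $|\det A|=1$.
\end{proposition}

\begin{proof}
The $2$-forms of weight less than $4$ are spanned by $dz,du,dv$. Those
of weight $4$ are spanned by $dp,dq,\alpha$ and the non-closed form
$xv$. Thus the hypothesis says that, in cohomology,
\[
 \Phi\alpha=ts^3\alpha,\qquad \Phi\beta_i=t^2s^3\beta_i+b_i\alpha,\qquad
 \Phi\gamma_i=t^3s^2\gamma_i+c_i\alpha
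\]
for some real $b_i,c_i$. By \eqref{eq:rel},
$0=\Phi(\beta_i\gamma_i)=b_it^3s^2\,\alpha\gamma_i$, so $b_1=b_2=0$.
Hence
\[
 0=\Phi(\alpha+\beta_1+\beta_2)=ts^3(1-t)\,\alpha .
\]
The class $\alpha$ is nonzero by \eqref{eq:rel}, so $t=1$.
\end{proof}

From now on fix an injective Lipschitz map $\psi:\Gamma\to\Gamma'$. We
shall construct $\Phi$ and $A$ as in the proposition, with
$|\det A|\ge\covol\Gamma'/\covol\Gamma$.

\section{Averaging: the map \texorpdfstring{$\Phi$}{Phi}}\label{sec:av}

Identify $G$ with $\g=\R^8$ by the exponential map and our basis. The
identity is $0$, Lebesgue measure is a Haar measure, and the coordinate
projection $\pi:G\to\hor$ is a homomorphism. Let $\dist$ be the
left-invariant Riemannian distance for which the basis is orthonormal.

First we extend $\psi$ smoothly. Choose $\chi\in C_c^\infty(G)$ with
$\chi\ge0$, $\chi(0)=1$ and $\sum_{k\in\Gamma}\chi(k^{-1}g)=1$ for all
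$g$. Define $f_0(g)$ to be the solution $b$ of the center-of-mass
equation
\[
 \sum_{k\in\Gamma}\chi(k^{-1}g)\,\log\big(b^{-1}\psi(k)\big)=0.
\]
The $i$th coordinate of $\log(b^{-1}h)$ is $h_i-b_i$ plus a polynomial
in coordinates of smaller weight. So the equation can be solved
uniquely, one coordinate at a time. The map $f_0:G\to G$ is smooth and
extends $\psi$.

The formula $f^g(h)=f(g)^{-1}f(gh)$ defines a continuous right action
of $G$ on the smooth maps $G\to G$ that fix $0$, with the topology of
$C^\infty$ convergence on compact sets. For $k\in\Gamma$, the map
$f_0^k$ is obtained from $\psi^k$ by the construction above. Since
$\psi$ is Lipschitz, these maps have only finitely many different
restrictions to any compact set. Since $\Gamma$ is cocompact, the
closure $\cF$ of $\{f_0^g:g\in G\}$ is compact. In particular its
elements have a common Lipschitz constant. As $G$ is amenable, $\cF$
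carries an ergodic invariant probability measure $\mu$. Fix any such
measure, and write $\E$ for integration against it.

Let $\cH=L^2(\cF,\mu)$ and $(\rho_g\phi)(f)=\phi(f^g)$. Call a smooth
$\cH$-valued differential form on $G$ \emph{stationary} if each of its
coefficients in the left-invariant coframe has the form
$g\mapsto\rho_g\phi$. Its pointwise norm is then a constant
$\|\cdot\|$. Stationary forms are preserved by $d$ and by contraction
with left-invariant vector fields. A bounded operator on $\cH$ that
commutes with $\rho$ acts on stationary forms and commutes with $d$.

For $\xi\in\Lambda\g^*$, the family $\hat\xi=(f^*\xi)_{f\in\cF}$ is
stationary, because $(f^g)^*\xi$ is the pullback of $f^*\xi$ by left
translation by $g$. Therefore
\[
 \Phi\xi=\E\,\hat\xi=\int_\cF f^*\xi\;d\mu(f)
\]
is left-invariant. The map $\Phi:\Lambda\g^*\to\Lambda\g^*$ commutes
with $d$.

\begin{lemma}\label{lem:van}
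If $\omega$ is a closed stationary form, then $\omega-\E\omega$ is a
norm limit of forms $d\lambda$ with $\lambda$ stationary.
\end{lemma}

\begin{proof}
List the basis as $E_1,\dots,E_8$ in order of decreasing weight. Let
$\Pi_i$ be the orthogonal projection onto the space $\cH_i$ of vectors
fixed by the normal subgroup $N_i=\exp\operatorname{span}(E_1,\dots,E_i)$.
It commutes with $\rho$. We have $\Pi_0=1$ and, by ergodicity,
$\Pi_8=\E$. So it suffices to approximate each
$\Pi_{i-1}\omega-\Pi_i\omega$.

Work in the complex of stationary forms with values in $\cH_{i-1}$. On
this space the operators $\rho_{\exp tE_i}$ commute with $\rho$, since
$[G,N_i]\subset N_{i-1}$. Their generator $D$ is skew-adjoint with
kernel $\cH_i$. It acts on the complex by differentiating coefficients
along $E_i$, and commutes with $d$. If $\mathcal L$ is the Lie
derivative along $E_i$, then $D-\mathcal L$ acts only on the coframe
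and lowers weights, so $(D-\mathcal L)^n=0$ for some $n\ge1$. By
Cartan's formula $\mathcal L$ is zero on cohomology. Hence $D^n$ takes
closed forms to exact forms. In particular
$D^n(D-\epsilon)^{-n}\Pi_{i-1}\omega$ is exact for every $\epsilon>0$.
By the spectral theorem it tends to $\Pi_{i-1}\omega-\Pi_i\omega$ as
$\epsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:av}
\textup{(a)} $\Phi$ induces an algebra endomorphism of $H^*(\g)$.

\textup{(b)} There is a linear map $L:\hor\to\hor$ such that
$\|\pi f(g)-L\pi g\|_{L^2(\mu)}=o(\dist(0,g))$ as $g\to\infty$.
\end{corollary}

\begin{proof}
(a) Let $\xi,\zeta$ be closed and write $\hat\xi-\Phi\xi=\lim d\lambda_n$.
Then
\[
 \Phi(\xi\wedge\zeta)-\Phi\xi\wedge\Phi\zeta
 =\lim\E(d\lambda_n\wedge\hat\zeta)=\lim d\,\E(\lambda_n\wedge\hat\zeta).
\]
The forms $\E(\lambda_n\wedge\hat\zeta)$ are left-invariant, so the
limit lies in the finite-dimensional space $d\Lambda\g^*$.

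(b) The two components of $d\pi$ span the closed invariant $1$-forms,
so $\Phi(d\pi)=L\,d\pi$ for some $L$. Given $\epsilon>0$, the lemma
gives a stationary $\lambda$ with
$\|d(\pi\circ f)-L\,d\pi-d\lambda\|\le\epsilon$. Integration along a
shortest path from $0$ to $g$ bounds the norm in (b) by
$2\|\lambda\|+\epsilon\dist(0,g)$.
\end{proof}

\section{Rescaling: the map \texorpdfstring{$A$}{A}}

Let $G_R$ be $\R^8$ with the Baker--Campbell--Hausdorff product of
$\g_R$. Its group law and its left-invariant frame and coframe are
polynomial in the coordinates and in $1/R$. So they converge locally
uniformly to those of $G_\infty$. For $R<\infty$, let $\delta_R$
multiply each coordinate of weight $j$ by $R^j$. It is an isomorphism
$G_R\to G$. Put
\[
 \dist_R(g,h)=R^{-1}\dist(\delta_Rg,\delta_Rh),\qquad
 f_R=\delta_R^{-1}\circ f\circ\delta_R\quad(f\in\cF).
\]
For $\dist_R$, a basis vector of weight $j$ has length $R^{j-1}$, and
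all the maps $f_R$ have a common Lipschitz constant.

Let $|g|=\max_i|g_i|^{1/j_i}$, where $j_i$ is the weight of the $i$th
coordinate. Guivarc'h's estimate \cite{Gu}, valid in every simply
connected nilpotent Lie group, says that
$C^{-1}|g|-C\le\dist(0,g)\le C|g|+C$ for some constant $C$.
Equivalently, with products taken in $G_R$,
\begin{equation}\label{eq:guiv}
 C^{-1}|g^{-1}h|-C/R\ \le\ \dist_R(g,h)\ \le\ C|g^{-1}h|+C/R .
\end{equation}
A Lipschitz curve in $G_\infty$ is \emph{horizontal} if its velocity,
read in the left-invariant frame, lies in $\hor$ almost everywhere.

\begin{lemma}\label{lem:curves}
Let $c_R:[0,T]\to(G_R,\dist_R)$ be curves with a common Lipschitz
constant that converge uniformly in $\R^8$ to $c$ as $R\to\infty$.
Then $c$ is horizontal, and $\int_{c_R}\lambda_R\to\int_c\lambda$
whenever smooth $1$-forms $\lambda_R$ converge locally uniformly to
$\lambda$.
\end{lemma}

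\begin{proof}
In the frame of $G_R$, the components of $\dot c_R$ of weight $j$ are
$O(R^{1-j})$. Since the frames converge, the Euclidean velocities are
bounded in $L^\infty$, and so they converge weak-$*$ to $\dot c$. This
gives the convergence of integrals. Applying it on subintervals to the
coframe forms of weight at least $2$ shows that $c$ is horizontal.
\end{proof}

\begin{lemma}\label{lem:blow}
There are a graded endomorphism $A$ of $\g_\infty$ and a sequence
$R\to\infty$ along which $f_R\to A$ locally uniformly for almost every
$f$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:av}(b) and \eqref{eq:guiv},
$\pi f_R(g)\to L\pi g$ in $L^2(\mu)$ for each $g$. Choose a sequence
along which, for almost every $f$, this convergence holds at all
$g\in\mathbb Q^8$. Fix such an $f$. By \eqref{eq:guiv} the sequence
$f_R$ is bounded and equicontinuous on compact sets. By
Arzel\`a--Ascoli it suffices to identify its subsequential limits $F$.

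We have $F(0)=0$ and $\pi F=L\pi$. Let $g\in\R^8$ and $a\in\hor$.
Apply Lemma~\ref{lem:curves} to the curves $t\mapsto f_R(g\cdot ta)$,
with the product taken in $G_R$. It shows that $t\mapsto F(g\cdot ta)$,
with the product taken in $G_\infty$, is horizontal. The projection of
this curve to $\hor$ has constant velocity $La$. Hence
$F(g\cdot a)=F(g)\cdot La$ in $G_\infty$. Since $\hor$ generates
$G_\infty$, the map $F$ is a continuous homomorphism determined by $L$
alone. In exponential coordinates it is a Lie algebra endomorphism
$A$, which is graded because it preserves $\hor$.
\end{proof}

From now on $R$ runs through this sequence.

\begin{lemma}\label{lem:det}
$|\det A|\ge\covol\Gamma'/\covol\Gamma$. In particular, $A$ is an
automorphism.
\end{lemma}

\begin{proof}
A convex body $B\subset\R^8$ contains
$(1+o(1))R^{23}\vol B/\covol\Gamma$ points of $\delta_R^{-1}(g\Gamma)$,
uniformly in $g\in G$. Indeed, let $K$ be a bounded fundamental domain
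for $\Gamma$. The left translates of $\delta_R^{-1}K$ by the points of
$\delta_R^{-1}(g\Gamma)$ tile $G_R$, each has volume
$R^{-23}\covol\Gamma$, and $\delta_R^{-1}K$ shrinks to $0$. The same
holds for $\Gamma'$.

Let $B$ be the closed unit ball and take $f\in\cF$ with $f_R\to A$.
Since $f$ is a limit of maps $f_0^g$, there are $g_R\in G$ with
$(f_0^{g_R})_R\to A$ uniformly on $B$. For large $R$ these maps send
$B$ into the closed $\epsilon$-neighborhood $B_\epsilon$ of $A(B)$.
Also, $f_0^g$ maps $g^{-1}\Gamma$ injectively into
$f_0(g)^{-1}\Gamma'$. Counting points gives
$\vol B/\covol\Gamma\le\vol B_\epsilon/\covol\Gamma'$. Let
$\epsilon\to0$.
\end{proof}

\section{Comparing \texorpdfstring{$\Phi$ and $A$}{Phi and A} along a loop}

For a closed $2$-form $\omega$ and a Lipschitz loop $\ell$ in $\R^8$,
let $\langle\omega,\ell\rangle$ be the integral along $\ell$ of any
primitive of $\omega$. Equivalently, it is the integral of $\omega$
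over the cone on $\ell$. The radial primitive of the Poincar\'e lemma
depends continuously on $\omega$. So for loops as in
Lemma~\ref{lem:curves}, we have
$\langle\omega_R,c_R\rangle\to\langle\omega,c\rangle$ whenever
$\omega_R\to\omega$ locally uniformly. A \emph{polygon} is a path that
starts at the identity and whose velocity in the left-invariant frame
is piecewise constant with values in $\hor$.

\begin{lemma}\label{lem:loop}
If $\sigma\in\Lambda^2\g_\infty^*$ represents a nonzero class in
$H^2(\g_\infty)$, then $\langle\sigma,\ell\rangle\ne0$ for some closed
polygon $\ell$ in $G_\infty$.
\end{lemma}

\begin{proof}
Give $\tilde\g=\g_\infty\oplus\R$ the bracket
$[(a,r),(b,r')]=([a,b],-\sigma(a,b))$. The invariant $1$-form
$\tau(a,r)=r$ satisfies $d\tau=\sigma$. The subalgebra generated by
$\hor\oplus0$ maps onto $\g_\infty$. If it were proper, it would be the
graph of some $\xi\in\g_\infty^*$, and then $\sigma=d\xi$. So
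$\hor\oplus0$ generates $\tilde\g$, and in the simply connected group
$\tilde G$ some polygon ends at $\exp(0,1)$. Its projection $\ell$ to
$G_\infty$ is closed. If $\lambda$ is a primitive of $\sigma$ on
$G_\infty$, then $\tau-\lambda$ is closed on $\tilde G$. Its integral
is $-\langle\sigma,\ell\rangle$ along the polygon and $1$ along the
central segment with the same endpoints. Thus
$\langle\sigma,\ell\rangle=-1$.
\end{proof}

\begin{lemma}\label{lem:lead}
Let $\omega$ be one of the forms \eqref{eq:five} and let $m$ be its
weight. Then $\Phi\omega-A^*\omega$ is cohomologous in $\Lambda\g^*$ to
a form of top weight less than $m$.
\end{lemma}

\begin{proof}
The form $\omega$ does not involve $w$, and the quotient
$G_R/\exp\R W$ does not depend on $R$. So $\omega$ is the same
differential form on $\R^8$ for all the group laws, and
$\delta_R^*\omega=R^m\omega$. By \eqref{eq:eigen} the same is true of
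$A^*\omega$.

Write $\Phi\omega-A^*\omega=\sigma+d\xi$, where $\xi\in\g^*$ is chosen
to minimize the top weight $n$ of $\sigma$. Suppose that $n\ge m$. The
forms $R^{-n}\delta_R^*\sigma$ converge locally uniformly to
$\sigma_\infty$, the weight-$n$ part of $\sigma$ viewed as an invariant
form on $G_\infty$. This form is closed, and by minimality of $n$ its
class in $H^2(\g_\infty)$ is nonzero. Lemma~\ref{lem:loop} gives a
closed polygon $\ell$ with $\langle\sigma_\infty,\ell\rangle\ne0$.

The polygon in $G_R$ with the same velocities converges to $\ell$. By
\eqref{eq:guiv}, it can be closed by a path of $\dist_R$-length $o(1)$,
which we traverse in unit time while $\ell$ rests at $0$. The resulting
loops $\ell_R$ have a common Lipschitz constant and converge uniformly
to $\ell$. Hence
\begin{equation}\label{eq:big}
 R^{-n}\langle\delta_R^*\sigma,\ell_R\rangle
 \longrightarrow\langle\sigma_\infty,\ell\rangle\ne0 .
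\end{equation}

On the other hand $R^{-m}\delta_R^*f^*\omega=f_R^*\omega$. So Fubini's
theorem and Lemmas~\ref{lem:curves} and~\ref{lem:blow} give
\[
 R^{-m}\langle\delta_R^*\Phi\omega,\ell_R\rangle
 =\E\langle\omega,f_R\circ\ell_R\rangle
 \longrightarrow\langle\omega,A\circ\ell\rangle
 =\langle A^*\omega,\ell\rangle .
\]
Dominated convergence applies here: the loops $f_R\circ\ell_R$ start at
$0$ and have bounded $\dist_R$-length, so they lie in a fixed compact
set and have bounded Euclidean length. Next,
\[
 R^{-m}\langle\delta_R^*A^*\omega,\ell_R\rangle
 =\langle A^*\omega,\ell_R\rangle\longrightarrow\langle A^*\omega,\ell\rangle .
\]
Finally
$\langle\delta_R^*d\xi,\ell_R\rangle=\int_{\delta_R\ell_R}\xi=O(R)$,
because $\delta_R\ell_R$ has length $O(R)$ in $G$. These three
estimates give $\langle\delta_R^*\sigma,\ell_R\rangle=o(R^m)$,
contradicting \eqref{eq:big}.
\end{proof}

\begin{proof}[Proof of the theorem]
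By Corollary~\ref{cor:av}(a) and Lemmas~\ref{lem:det}
and~\ref{lem:lead}, Proposition~\ref{prop:obs} applies to $\Phi$ and
$A$. Therefore $\covol\Gamma'/\covol\Gamma\le|\det A|=1$. A subgroup of
index $k\ge2$ in $\Gamma$ has covolume $k\covol\Gamma$. So there is no
injective Lipschitz map from $\Gamma$ into it, and in particular no
bi-Lipschitz bijection.
\end{proof}

\end{document}
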